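\documentclass{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{definition}[thm]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ol}{\overline}
\newcommand{\db}{\bar{\partial}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cC}{\mathcal{C}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Critical almost-K\"ahler metrics]{Local existence and instability of critical almost-K\"ahler metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

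\begin{abstract}
This article concerns almost-K\"ahler metrics with $J$-invariant Ricci tensor, the critical points of the Nijenhuis energy on a symplectic manifold. We first solve the local existence problem for these metrics in every dimension $2n \geq 4$. At a point where the Nijenhuis tensor is non-zero, every 2-jet satisfying the equation is the 2-jet of a real analytic solution, and the solutions depend on $2(n^2+n-4)$ functions of $2n-1$ variables. We then show that in dimension at most eight every non-K\"ahler solution has infinite Morse index. In these dimensions, the question of Blair and Ianu\c{s} therefore has an affirmative answer for stable solutions.
\end{abstract}

\maketitle

\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Let $(X,\omega)$ be a symplectic manifold of dimension $2n \geq 4$. Each compatible almost complex structure $J$ gives an almost-K\"ahler metric $g = \omega(\cdot, J\cdot)$, which is K\"ahler exactly when the Nijenhuis tensor $N$ of $J$ vanishes. One way to look for a preferred $J$ is to study the critical points of the \emph{Nijenhuis energy}
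\begin{equation*}
	\cE(\omega, J) = \int_X |N|^2 \, dv_g
\end{equation*}
with $\omega$ held fixed. By a formula of Blair \cite{Blair}, this functional agrees with the total scalar curvature up to an additive constant and a negative factor. Blair--Ianu\c{s} \cite{BlairIanus} found its Euler--Lagrange equation to be
\begin{equation}\label{eq:BI}
	\mathrm{Ric}(J \cdot, J \cdot) = \mathrm{Ric}(\cdot, \cdot).
\end{equation}

\begin{definition}
	An almost-K\"ahler structure $(\omega, J)$ is \emph{critical} if it satisfies \eqref{eq:BI}. Its \emph{Morse index} is the supremum of the dimensions of the spaces of compactly supported $\omega$-compatible variations of $J$ on which the second variation of $\cE$ is negative definite. It is \emph{stable} if its Morse index is zero.
\end{definition}

K\"ahler metrics and almost-K\"ahler Einstein metrics are both critical. Blair and Ianu\c{s} asked whether a critical structure on a closed manifold must be K\"ahler, a statement that would contain the Goldberg conjecture. Davidov--Mu\v{s}karov \cite{DavidovMuskarov} gave counterexamples in dimension six, while in dimension four the question is open \cite{ADL}.

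Equation \eqref{eq:BI} is difficult even locally. Armstrong \cite{Armstrong} proposed to study almost-K\"ahler Einstein metrics by Cartan--K\"ahler theory and found a hidden integrability condition, which is present for \eqref{eq:BI} as well \cite{ADM}. Apostolov--Dr\u{a}ghici \cite[\S 4]{ADsurvey} describe this programme for Einstein and critical metrics, and record that it had not yielded any general existence result. To our knowledge, all non-K\"ahler solutions found so far come from special constructions, such as homogeneous spaces, twistor spaces and fibrations \cite{AAD, ACG, ADM, DavidovMuskarov}.

\subsection{Results}
We carry out this programme for the critical equation \eqref{eq:BI}, in all dimensions. The first main result combines Theorems \ref{thm:existence} and \ref{thm:generality}.

\begin{thm}\label{thm:introexist}
	Let $(X^{2n}, \omega, J)$ be almost-K\"ahler, and let $p \in X$ be a point at which $N \neq 0$ and \eqref{eq:BI} holds. Then $J$ agrees to second order at $p$ with an $\omega$-compatible structure which is critical on a neighbourhood of $p$ and real analytic in Darboux coordinates. Modulo diffeomorphism, the real analytic critical structures with $N \neq 0$ depend on $2(n^2+n-4)$ functions of $2n-1$ variables.
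\end{thm}

In dimension four the count is four functions of three variables. The first assertion says that, where $N \neq 0$, equation \eqref{eq:BI} places no condition on the Nijenhuis and curvature tensors at a point beyond the evident one. The hypothesis $N \neq 0$ cannot be dropped (Remark \ref{rmk:zeros}).

\begin{cor}\label{cor:intro}
	In each dimension $2n \geq 4$, every tensor with the symmetries of the Nijenhuis tensor of an almost-K\"ahler structure occurs at a point of some critical structure. There also exist, locally, non-K\"ahler critical structures of positive sectional curvature.
\end{cor}

Theorem \ref{thm:introexist} is the counterpart for \eqref{eq:BI} of Gasqui's local existence theorem for Einstein metrics \cite{Gasqui}. The corollary shows that compactness is essential in Dr\u{a}ghici's theorem \cite{Draghici} that a closed critical four-manifold of non-negative Ricci curvature is K\"ahler.

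The main device in the proof is to let the symplectic form vary, taking $J$ and a primitive of $\omega$ as unknowns of the same order. Besides the gauge directions, the symbol of \eqref{eq:BI} has one further null direction, which corresponds to a change of K\"ahler potential in the integrable case. Armstrong's condition turns out to be the missing equation for this direction. Its symbol there is an explicit quartic form $p_N$, which vanishes identically only if $N = 0$.

The same quartic governs the second variation of $\cE$ along rapidly oscillating variations. This leads to the second main result, Theorem \ref{thm:unstable}.

\begin{thm}\label{thm:introstable}
	In dimensions four, six and eight, a critical almost-K\"ahler structure which is not K\"ahler has infinite Morse index. In particular, stable critical structures and local minimizers of the Nijenhuis energy are K\"ahler.
\end{thm}

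For comparison, Evans \cite{Evans} showed that $\inf \cE = 0$ when $X$ is closed and $[\omega]$ is rational, so that \emph{absolute} minimizers are K\"ahler in that case. Our argument is local and makes no assumption on topology or curvature. It does not decide the four-dimensional question of Blair and Ianu\c{s} for unstable critical points. In \S\ref{ssect:example} we give an example showing that the argument does not extend to all dimensions.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Structure equations}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Let $(\omega, J)$ be an almost Hermitian structure, and let $\eta_1, \ldots, \eta_n$ be a local coframe of $(1,0)$-forms with $\omega = \ii \, \eta_i \wedge \ol{\eta_i}$. Denote the dual frame by $Z_1, \ldots, Z_n$. Repeated indices are summed.

\subsection{The first structure equation}

The Chern connection is the unique unitary connection $\kappa$ whose torsion has no $(1,1)$-part \cite{Gauduchon}:
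\begin{equation}\label{eq:first}
	d \eta_i = - \kappa_{ij} \wedge \eta_j + \tfrac12 N_{ijk} \, \ol{\eta_j} \wedge \ol{\eta_k} + \tfrac12 T_{ijk} \, \eta_j \wedge \eta_k.
\end{equation}
Here $N$ and $T$ are skew in their last two indices. The tensor $N$ is a constant multiple of the Nijenhuis tensor, and we normalize $|N|^2 = N_{ijk} \ol{N_{ijk}}$. The form $\omega$ is closed if and only if $T = 0$ and
\begin{equation}\label{eq:cyclic}
	C_{ijk} := N_{ijk} + N_{jki} + N_{kij} = 0.
\end{equation}
The totally skew tensor $C$ is a constant multiple of $(d\omega)^{0,3}$.

We write the Chern derivative of a tensor $S$ as $DS = S_{,k} \, \eta_k + S_{,\bar{k}} \, \ol{\eta_k}$. In $S_{,kj}$ the derivative with index $k$ is taken first. Set
\begin{equation}\label{eq:AB}
	A_{ij} = N_{ijk,k} + N_{jik,k}, \qquad B_{ij} = N_{kij,k}.
\end{equation}
For the rest of this section we assume $d \omega = 0$. Then \eqref{eq:cyclic} gives
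\begin{equation}\label{eq:divN}
	2 N_{ijk,k} = A_{ij} - B_{ij}.
\end{equation}
The divergence of a vector field $V_i Z_i$ is $V_{i,i}$, so we may integrate by parts in the usual way.

\subsection{The second structure equation}

Let $\Theta = d \kappa + \kappa \wedge \kappa$. The $(1,2)$-part of the exterior derivative of \eqref{eq:first} reads $\Theta_{ij}(\ol{Z_k}, \ol{Z_l}) = N_{ikl,j}$. Since $\Theta$ is skew-Hermitian,
\begin{equation}\label{eq:second}
	\Theta_{ij}(Z_k, Z_l) = - \ol{N_{jkl,i}}.
\end{equation}
Evaluating $D^2 S = \Theta \cdot S$ on $(Z_j, Z_k)$ gives the commutation rule
\begin{equation}\label{eq:commute}
	S_{,kj} - S_{,jk} = - \ol{N_{pjk}} \, S_{,\bar{p}} + \Theta(Z_j, Z_k) \cdot S.
\end{equation}

\subsection{The Euler--Lagrange equation}

An almost complex structure near $J$ has $(1,0)$-forms $\eta_i + h_{ij} \ol{\eta_j}$ for a unique complex matrix $h$, and it is $\omega$-compatible exactly when $h$ is symmetric. By \eqref{eq:first}, an infinitesimal symmetric $h$ changes $N_{ijk}$ by $h_{ik,\bar{j}} - h_{ij,\bar{k}}$. If $h$ has compact support, then
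\begin{equation}\label{eq:firstvar}
	d\cE(h) = 2 \Re \int A_{ij} \, \ol{h_{ij}} \, dv_g.
\end{equation}
Comparing gradients with \cite{Blair, BlairIanus} (see also \cite[\S 2]{ADsurvey}), the tensor $A$ is a non-zero constant multiple of the $J$-anti-invariant part of $\mathrm{Ric}$. Thus \eqref{eq:BI} holds at a point if and only if $A$ vanishes there.

\subsection{The integrability condition}

Applying \eqref{eq:commute} to $N$ and using \eqref{eq:second} and \eqref{eq:divN}, we obtain
\begin{align*}
	2 N_{ijk,kj} &= - \ol{N_{pjk}} N_{ijk,\bar{p}} - \ol{N_{pjk,i}} N_{pjk} - \ol{N_{pjk,j}} N_{ipk} - \ol{N_{pjk,k}} N_{ijp} \\
	&= - \ol{N_{pjk}} N_{ijk,\bar{p}} - \ol{N_{pjk,i}} N_{pjk} - \ol{B_{jk}} N_{ijk} \\
	&= - \left( N_{ijk} \ol{N_{pjk}} \right)_{,\bar{p}} - N_{pjk} \ol{N_{pjk,i}}.
\end{align*}
The same calculation for $B$ gives
\begin{equation*}
	2 B_{ij,ji} = - \ol{N_{pij}} B_{ij,\bar{p}} - \ol{B_{ij}} B_{ij} = - \left( \ol{N_{pjk}} B_{jk} \right)_{,\bar{p}}.
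\end{equation*}
We therefore define the real function
\begin{equation}\label{eq:F}
	F = \Re \left[ \left( N_{ijk} \ol{N_{pjk}} \right)_{,\bar{p} i} + \left( N_{pjk} \ol{N_{pjk,i}} \right)_{,i} + \tfrac12 \left( \ol{N_{pjk}} B_{jk} \right)_{,\bar{p}} \right].
\end{equation}

\begin{prop}\label{prop:identity}
	Every almost-K\"ahler structure satisfies
	\begin{equation*}
		\Re A_{ij,ji} = - F, \qquad \Im A_{ij,ji} = - \Im \left( A_{ij} \ol{N_{ikj}} \right)_{,\bar{k}}.
	\end{equation*}
	In particular, $F = 0$ for a critical structure.
\end{prop}

\begin{proof}
	The first identity follows from \eqref{eq:divN} and the two calculations above. For the second, let $f$ be a real function of compact support. Its Hamiltonian vector field $V$ has $\eta_i(V) = -\ii f_{,\bar{i}}$. By \eqref{eq:first}, the $(0,1)$-part of $\mathcal{L}_V \eta_i$ is $h_{ij} \ol{\eta_j}$ with
	\begin{equation*}
		h_{ij} = -\ii \left( f_{,\bar{i}\bar{j}} - N_{ikj} f_{,k} \right).
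	\end{equation*}
	The flow of $V$ preserves the energy, so \eqref{eq:firstvar} gives
	\begin{equation*}
		0 = \Im \int A_{ij} \left( f_{,ij} - \ol{N_{ikj}} f_{,\bar{k}} \right) dv_g = \int f \, \Im \left[ A_{ij,ji} + \left( A_{ij} \ol{N_{ikj}} \right)_{,\bar{k}} \right] dv_g. \qedhere
	\end{equation*}
\end{proof}

\begin{remark}[Earlier forms]
	The first identity is not new. It is a version, for the Chern connection, of the obstruction found by Armstrong \cite{Armstrong} and written in Riemannian terms by Apostolov--Dr\u{a}ghici--Moroianu \cite[\S 2.2]{ADM}. Their form of it integrates to Sekigawa's formula \cite{Sekigawa}.
\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The enlarged system}\label{sect:symbol}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Consider pairs $(J, \theta)$ near $0 \in \R^{2n}$, where $J$ is an almost complex structure and $\theta$ is a real 1-form with $(d\theta)^{1,1}$ positive. Such a pair determines the almost Hermitian structure $((d\theta)^{1,1}, J)$. Define $C$, $A$ and $F$ from its Chern connection by \eqref{eq:cyclic}, \eqref{eq:AB} and \eqref{eq:F}, and put $E = (d\theta)^{0,2}$. We study the system
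\begin{equation}\label{eq:system}
	E = 0, \qquad C = 0, \qquad A = 0, \qquad F = 0.
\end{equation}
By Proposition \ref{prop:identity}, its solutions are the pairs for which $(d\theta, J)$ is a critical almost-K\"ahler structure. The four operators have orders $1, 1, 2, 3$ in $(J,\theta)$, and the last two are affine in the highest derivatives. Written as tensors in coordinates, they are rational functions of the jets of $(J, \theta)$.

Throughout this section we fix a pair with $E(0) = 0$ and $C(0) = 0$. We use linear complex coordinates with $\eta_i = dz_i$ at the origin, and $N_{ijk}$ denotes the value of $N$ there. Write $\partial_i = \partial / \partial z_i$, $\db_i = \partial / \partial \ol{z_i}$ and $\Delta = \partial_i \db_i$.

A \emph{variation of degree $d$} is a pair $(h, \vartheta)$, consisting of a complex $n \times n$ matrix and a real 1-form whose coefficients are homogeneous polynomials of degree $d$ in $z, \ol{z}$. It acts by replacing the $(1,0)$-forms by $\eta_i + h_{ij} \ol{\eta_j}$ and $\theta$ by $\theta + \vartheta$. Any two $d$-jets with the same $(d-1)$-jet differ by a unique such variation. Let $\sigma_E, \sigma_C, \sigma_A, \sigma_F$ be the top order parts of the linearized operators, with coefficients frozen at the origin. If $L$ is one of the four operators, $r$ is its order, and $d \geq \max(r,2)$, then a variation of degree $d$ changes $L$ by
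\begin{equation}\label{eq:change}
	\sigma_L(h, \vartheta) + O(|z|^{d-r+1}).
\end{equation}

\subsection{The symbol}

Any non-zero real covector is a positive multiple of $\xi = \eta_1 + \ol{\eta_1}$ in a suitable unitary coframe. The indices $a, b, c$ will always run from $2$ to $n$. Put
\begin{equation}\label{eq:PQ}
	P = \sum_{a,c} |N_{1ac}|^2, \qquad Q = \sum_c |N_{11c}|^2,
\end{equation}
and note that \eqref{eq:cyclic} gives
\begin{equation}\label{eq:cyclicone}
	N_{a1c} - N_{c1a} = N_{1ac}.
\end{equation}

\begin{lem}\label{lem:symbol}
	The symbol of $\sigma_E$ at $\xi$ annihilates $(h, \vartheta)$ if and only if $\xi \wedge \vartheta = \ii \varphi \, \eta_1 \wedge \ol{\eta_1}$ for some $\varphi \in \R$, and every $\varphi$ occurs. For such $(h, \vartheta)$, the symbols of $\sigma_C$ and $\sigma_A$ have components
	\begin{equation*}
		\begin{gathered}
			\dot{C}_{abc} = 0, \qquad \dot{C}_{1ac} = \varphi N_{1ac} - h_{ac} + h_{ca}, \\
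			\dot{A}_{11} = 0, \qquad \dot{A}_{1c} = - h_{1c} - \varphi N_{11c}, \qquad \dot{A}_{ac} = - h_{ac} - h_{ca}.
		\end{gathered}
	\end{equation*}
	These vanish exactly when
	\begin{equation}\label{eq:kernel}
		h_{ac} = \tfrac12 \varphi N_{1ac}, \qquad h_{1c} = - \varphi N_{11c},
	\end{equation}
	and in that case the symbol of $\sigma_F$ takes the value $(3P - 4Q) \varphi$.
\end{lem}

\begin{proof}
	The first statement holds because $\sigma_E(h,\vartheta) = \db \vartheta^{0,1}$. To find the other symbols, let the variation depend only on $z_1 + \ol{z_1}$. For each quantity we keep only the highest derivatives in its linearization, and denote the result by a dot, with the derivative marks suppressed.

	To this order, keeping the coframe unitary amounts to multiplying $\eta_1$ by $1 + \tfrac12 \varphi$. Equation \eqref{eq:first} then gives
	\begin{equation*}
		\dot{N}_{ijk} = \delta_{j1} h_{ik} - \delta_{k1} h_{ij} + \tfrac12 \varphi \left( \delta_{i1} - \delta_{j1} - \delta_{k1} \right) N_{ijk}, \qquad \dot{\kappa}_{11} = \tfrac12 \varphi \left( \eta_1 - \ol{\eta_1} \right),
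	\end{equation*}
	with no summation, and the other $\dot{\kappa}_{ij}$ vanish. With \eqref{eq:cyclicone} this gives $\dot{C}$. The leading variation of $N_{ijk,l}$ is zero for $l \neq 1$, and for $l = 1$ it is
	\begin{equation*}
		Y_{ijk} = \dot{N}_{ijk} + \tfrac12 \varphi \left( \delta_{i1} + \delta_{j1} + \delta_{k1} \right) N_{ijk} = \delta_{j1} h_{ik} - \delta_{k1} h_{ij} + \varphi \, \delta_{i1} N_{1jk}.
	\end{equation*}
	Hence $\dot{A}_{ij} = Y_{ij1} + Y_{ji1}$ is as stated, and $\dot{B}_{jk} = Y_{1jk}$.

	In the first term of \eqref{eq:F} only $i = p = 1$ contributes, and $\dot{\kappa}$ acts trivially on $N_{1jk} \ol{N_{1jk}}$. Therefore
	\begin{equation*}
		\dot{F} = \Re \left[ 2 \ol{N_{1jk}} \dot{N}_{1jk} + N_{pjk} \ol{Y_{pjk}} + \tfrac12 \ol{N_{1jk}} Y_{1jk} \right].
	\end{equation*}
	When \eqref{eq:kernel} holds we have $\dot{N}_{1ac} = \tfrac12 \varphi N_{1ac}$, $\dot{N}_{11c} = - \varphi N_{11c}$ and
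	\begin{equation*}
		Y_{1ac} = \varphi N_{1ac}, \qquad Y_{a1c} = \tfrac12 \varphi N_{1ac}, \qquad Y_{11c} = 0, \qquad Y_{abc} = 0.
	\end{equation*}
	By \eqref{eq:cyclicone}, $N_{a1c} \ol{N_{1ac}} = \tfrac12 P$. The three terms of $\dot{F}$ are thus $(P - 4Q)\varphi$, $\tfrac32 P \varphi$ and $\tfrac12 P \varphi$.
\end{proof}

For a general real covector $v_i \eta_i + \ol{v_i \eta_i}$, define the quartic
\begin{equation}\label{eq:quartic}
	p_N(v) = 3 |v|^2 \sum_{j,k} \left| v_i N_{ijk} \right|^2 - 10 \sum_k \left| v_i v_j N_{ijk} \right|^2.
\end{equation}
It is independent of the unitary coframe, and its value at $\xi$ is $3(P + 2Q) - 10 Q = 3P - 4Q$.

\begin{lem}\label{lem:quartic}
	If $N \neq 0$, then $p_N$ is not identically zero. If moreover $n \leq 4$, then $p_N$ takes a negative value.
\end{lem}

\begin{proof}
	Suppose $p_N \equiv 0$. Polarizing in $v$ and $\ol{v}$ shows that two finite families of holomorphic polynomials with the same sum of squared moduli have the same span. So the quadratics $v_l v_i N_{ijk}$ span a space of dimension at most $n$. If two of the linear forms $v_i N_{ijk}$ were independent, this dimension would be at least $2n - 1 > n$. After a unitary change of coframe we therefore have $N_{ajk} = 0$. Then $P = 0$ by \eqref{eq:cyclicone}, and $Q > 0$ since $N \neq 0$. This contradicts $3P - 4Q = 0$.

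	By \eqref{eq:cyclic}, the part of $N_{ijk}$ skew in $i, j$ is $-\tfrac12 N_{kij}$, so the symmetric part has squared norm $\tfrac34 |N|^2$. The mean of $p_N$ over the sphere $|v| = 1$ is therefore
	\begin{equation*}
		\frac{3}{n} |N|^2 - 10 \cdot \frac{2}{n(n+1)} \cdot \frac34 |N|^2 = \frac{3(n-4)}{n(n+1)} |N|^2.
	\end{equation*}
	For $n \leq 4$ this is non-positive, and the second statement follows from the first.
\end{proof}

\subsection{Polynomial solutions}

When $\vartheta = 0$, the Hermitian form and the connection are unchanged to leading order. The operators $\sigma_L(h, 0)$ are then found by substituting
\begin{equation*}
	\nu_{ijk} = \db_j h_{ik} - \db_k h_{ij}
\end{equation*}
for the most differentiated factor $N$ and replacing Chern derivatives by partial derivatives. In particular, $\sigma_C(h,0)$ is a non-zero constant multiple of $\db (h_{ij} \, d\ol{z_i} \wedge d\ol{z_j})$. For symmetric $h$ we have $\sigma_E(h,0) = 0$, $\sigma_C(h,0) = 0$ and
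\begin{equation}\label{eq:sigmaA}
	\sigma_A(h,0)_{ij} = \db_i y_j + \db_j y_i - 2 \Delta h_{ij}, \qquad y_i = \partial_k h_{ik}.
\end{equation}

We shall identify the dual of the space of homogeneous polynomials of degree $d$ with the space of homogeneous constant coefficient operators of order $d$. The transpose of such an operator is then multiplication by its symbol. Since multiplication by a non-zero polynomial is injective, a non-zero homogeneous scalar operator is surjective between the corresponding spaces of homogeneous polynomials.

\begin{lem}\label{lem:solveA}
	Let $d \geq 2$, and let $\alpha$ be a symmetric matrix of homogeneous polynomials of degree $d - 2$. There is a symmetric $h$ of degree $d$ with $\sigma_A(h,0) = \alpha$ if and only if $\partial_i \partial_j \alpha_{ij} = 0$.
\end{lem}

\begin{proof}
	Let $\zeta_i$ and $\zeta_i'$ be independent variables standing for $\partial_i$ and $\db_i$, and put $r = \zeta_i \zeta_i'$. This polynomial is irreducible, as $n \geq 2$. By \eqref{eq:sigmaA}, a symmetric polynomial matrix $q$ lies in the kernel of the transposed operator if and only if
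	\begin{equation*}
		2 r \, q_{ik} = w_i \zeta_k + w_k \zeta_i, \qquad w_i = q_{ij} \zeta_j'.
	\end{equation*}
	By duality, we must show that the solutions are exactly the matrices $f \zeta_i \zeta_k$ with $f$ a polynomial. These are solutions. Conversely, the diagonal equations show that $w_i = r u_i$ for polynomials $u_i$, so that $2 q_{ik} = u_i \zeta_k + u_k \zeta_i$. Contracting with $\zeta_k'$ gives $r u_i = (u_k \zeta_k') \zeta_i$. Hence $u_k \zeta_k' = f r$ for a polynomial $f$, and $u_i = f \zeta_i$.
\end{proof}

\begin{lem}\label{lem:solveF}
	Suppose $N \neq 0$ and $d \geq 3$. Every real homogeneous polynomial of degree $d - 3$ equals $\sigma_F(h, \vartheta)$ for some variation of degree $d$ annihilated by $\sigma_E$, $\sigma_C$ and $\sigma_A$. For $d = 3$ one may take $\vartheta = 0$.
\end{lem}

\begin{proof}
	Separate real and imaginary parts, and regard the symbols of the four operators as the rows of a matrix of real polynomials in $\xi$. By Lemmas \ref{lem:symbol} and \ref{lem:quartic}, for a dense open set of $\xi$ the row $\sigma_F$ is not a linear combination of the others. The same is therefore true over the field $\R(\xi)$. Clearing denominators, we find a polynomial column $K(\xi)$ annihilated by the other rows, with $\pi = \sigma_F K \neq 0$. In each row all entries are homogeneous of the same degree, so we may take $K$ homogeneous, of degree $m$ say. For a real homogeneous polynomial $\psi$ of degree $d + m$, the variation $K(\partial) \psi$ is annihilated by $\sigma_E$, $\sigma_C$ and $\sigma_A$, and $\sigma_F$ sends it to $\pi(\partial) \psi$. The first statement follows from the surjectivity of $\pi(\partial)$.

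	For the second, let $h$ be symmetric with $\sigma_A(h, 0) = 0$, and put
	\begin{equation*}
		\beta_{jk} = \partial_i \nu_{ijk} = \db_j y_k - \db_k y_j.
	\end{equation*}
	Equation \eqref{eq:sigmaA} gives $\Delta \nu_{pjk} = \tfrac12 \db_p \beta_{jk}$. Hence the three terms of \eqref{eq:F} add up to
	\begin{equation*}
		\sigma_F(h,0) = \left( 2 + \tfrac12 + \tfrac12 \right) \Re \left( \ol{N_{pjk}} \, \db_p \beta_{jk} \right).
	\end{equation*}
	It suffices to find one cubic $h$ for which this constant is non-zero. Set
	\begin{equation}\label{eq:sq}
		s_{ij} = \left( N_{ijk} + N_{jik} \right) \ol{z_k}, \qquad q_i = N_{pki} \, \ol{z_p} \, \ol{z_k}.
	\end{equation}
	Using \eqref{eq:cyclic}, we have
	\begin{equation*}
		s_{ik} \ol{z_k} = - q_i, \qquad \db_i q_j + \db_j q_i = - s_{ij}, \qquad \db_j q_k - \db_k q_j = 3 N_{pjk} \ol{z_p}.
	\end{equation*}
	Take $h_{ij} = z_i q_j + z_j q_i - \tau |z|^2 s_{ij}$ with $\tau \in \R$. Then
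	\begin{equation*}
		y_i = (n + 1 + \tau) q_i, \qquad \Delta h_{ij} = - \left( 1 + (n+1) \tau \right) s_{ij},
	\end{equation*}
	so $\sigma_A(h,0) = \left( (2n+1) \tau - (n-1) \right) s$. For $\tau = (n-1)/(2n+1)$ this vanishes, and $\sigma_F(h,0) = 9 (n + 1 + \tau) |N|^2 \neq 0$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Local existence of critical structures}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We now show that \eqref{eq:system} has no further integrability conditions where $N \neq 0$. For $k \geq 2$, let $\cR_k$ be the set of $k$-jets at the origin of pairs $(J, \theta)$ with $N(0) \neq 0$ and
\begin{equation*}
	E = O(|z|^k), \qquad C = O(|z|^k), \qquad A = O(|z|^{k-1}), \qquad F = O(|z|^{k-2}).
\end{equation*}
These conditions depend only on the $k$-jet, and the last is vacuous for $k = 2$.

We recall the polar decomposition. Given a non-degenerate 2-form $\omega'$ and a Riemannian metric $g'$, write $\omega' = g'(L \cdot, \cdot)$ and put $\mathbf{J}(\omega', g') = L (-L^2)^{-1/2}$. This is an $\omega'$-compatible almost complex structure, depending smoothly and pointwise on its arguments. It equals $J$ whenever $g'$ is $J$-invariant and $\omega'$ is a positive $(1,1)$-form for $J$.

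\begin{prop}\label{prop:prolong}
	The projection $\cR_{k+1} \to \cR_k$ is surjective for every $k \geq 2$.
\end{prop}

\begin{proof}
	Let $(J, \theta)$ represent an element of $\cR_k$. We modify it in three steps, none of which changes its $k$-jet.

	First we arrange that $E$ vanishes identically. The $(0,3)$-part of $d (d\theta) = 0$ says that $(dE)^{0,3}$ is a constant multiple of $C$, hence is $O(|z|^k)$. So the Taylor term of degree $k$ of $E$ is $\db$-closed. By the Dolbeault lemma for polynomial forms, it equals $-\db \vartheta^{0,1}$ for a real 1-form $\vartheta$ of degree $k + 1$. After adding $\vartheta$ to $\theta$, we have $d\theta - (d\theta)^{1,1} = O(|z|^{k+1})$. Let $g$ be the metric of $((d\theta)^{1,1}, J)$, and replace $J$ by $\mathbf{J}(d\theta, g) = J + O(|z|^{k+1})$. Now $(d\theta, J)$ is almost-K\"ahler, so $E$ and $C$ vanish identically and Proposition \ref{prop:identity} applies.

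	Next, let $\alpha$ be the Taylor term of degree $k - 1$ of $A$. Since $A = O(|z|^{k-1})$ and $F = O(|z|^{k-2})$, Proposition \ref{prop:identity} gives $A_{ij,ji} = O(|z|^{k-2})$. Its term of degree $k - 3$ shows that $\partial_i \partial_j \alpha_{ij} = 0$; for $k = 2$ this is automatic. By Lemma \ref{lem:solveA} and \eqref{eq:change}, a variation $(h,0)$ of degree $k + 1$ with $h$ symmetric makes $A = O(|z|^k)$, and leaves $E$ and $C$ of order $O(|z|^{k+1})$.

	Finally, Lemma \ref{lem:solveF} provides a variation of degree $k + 1$ which preserves these three conditions and cancels the Taylor term of degree $k - 2$ of $F$. The resulting $(k+1)$-jet lies in $\cR_{k+1}$.
\end{proof}

To pass to convergent solutions we use Malgrange's form of the Cartan--K\"ahler theorem \cite[Appendice]{Malgrange}, as DeTurck \cite{DeTurck} did for the prescribed Ricci equation. Consider a real analytic system of partial differential equations of order $k$. For $l \geq k$, call an $l$-jet at the origin a \emph{solution jet} if it satisfies the equations and their derivatives of order at most $l - k$ at the origin. A solution $k$-jet is \emph{strongly prolongable} if, for every $l \geq k$, each solution $l$-jet lying over it extends to a solution $(l+1)$-jet. Malgrange's theorem states that a strongly prolongable jet is the jet of a real analytic solution.

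For $k \geq 3$, apply this to the system made up of the equations \eqref{eq:system} and those of their derivatives which have order at most $k$ in $(J, \theta)$. Its solution $l$-jets with $N(0) \neq 0$ are the elements of $\cR_l$. Proposition \ref{prop:prolong} thus has the following consequence.

\begin{cor}\label{cor:jets}
	Every element of $\cR_k$, $k \geq 2$, is the $k$-jet of a real analytic solution of \eqref{eq:system}.
\end{cor}

\begin{thm}\label{thm:existence}
	Let $J$ be an almost complex structure near $0 \in \R^{2n}$, $n \geq 2$, compatible with the standard symplectic form $\omega_0$. Suppose that $N(0) \neq 0$ and that the Ricci tensor is $J$-invariant at the origin. Then there is a real analytic critical structure $(\omega_0, J')$ near the origin with $J' = J + O(|z|^3)$.
\end{thm}

\begin{proof}
	Let $\theta_0$ be a primitive of $\omega_0$ with linear coefficients. The 2-jet of $(J, \theta_0)$ lies in $\cR_2$. When we extend it to $\cR_3$, the first step in the proof of Proposition \ref{prop:prolong} is not needed, and by Lemma \ref{lem:solveF} the other two can be carried out with $\vartheta = 0$. Corollary \ref{cor:jets} then gives a real analytic solution $(J_1, \theta_1)$ with
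	\begin{equation*}
		J_1 = J + O(|z|^3), \qquad \theta_1 = \theta_0 + O(|z|^4).
	\end{equation*}
	The Moser vector field of the path $\omega_0 + t \, d(\theta_1 - \theta_0)$ is real analytic and $O(|z|^4)$. Its flow gives a real analytic map $\Psi(z) = z + O(|z|^4)$ with $\Psi^* d\theta_1 = \omega_0$. Take $J' = \Psi^* J_1$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:intro}]
	Describe $\omega_0$-compatible structures by their $(1,0)$-forms $dz_i + H_{ij} \, d\ol{z_j}$, with $H$ symmetric and $H(0) = 0$. The Nijenhuis tensor at the origin is $\db_j H_{ik} - \db_k H_{ij}$. The value zero occurs for the flat structure. Given a non-zero tensor $N_{ijk} = -N_{ikj}$ satisfying \eqref{eq:cyclic}, define $s$ by \eqref{eq:sq}. Then $H = -\tfrac13 s$ has Nijenhuis tensor $N$ at the origin. By Lemma \ref{lem:solveA} with $d = 2$, we can add a quadratic term to make $A(0) = 0$, and Theorem \ref{thm:existence} applies.

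	For the second statement, let $H^0 = O(|z|^2)$ describe the Fubini--Study metric in its $\mathrm{U}(n)$-invariant Darboux coordinates. The structure $H^0 - \tfrac{\eps}{3} s$ has Nijenhuis tensor $\eps N$ at the origin and $A(0) = O(\eps)$, so the quadratic correction may be taken to be $O(\eps)$. For small $\eps > 0$, the resulting 2-jet has positive sectional curvature, and so does the critical structure of Theorem \ref{thm:existence} near the origin.
\end{proof}

\begin{remark}[Zeros of the Nijenhuis tensor]\label{rmk:zeros}
	Let $H_{22} = \ol{z_1} \, \ol{z_2}$, with all other entries zero. Then $N(0) = 0$, and the only non-zero first derivatives of $N$ at the origin are $N_{212,\bar{2}} = - N_{221,\bar{2}} = 1$. Thus $A(0) = 0$, but by \eqref{eq:F} every $\omega_0$-compatible structure with this 2-jet has $F(0) = 2$. None of them is critical, so Theorem \ref{thm:existence} fails without the hypothesis $N(0) \neq 0$.
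\end{remark}

\subsection{Generality}

Let $\cC_k$ be the set of $k$-jets at the origin of real analytic critical structures $(\omega, J)$ with $N(0) \neq 0$. By Corollary \ref{cor:jets} it is the image of $\cR_{k+1}$, so it is semialgebraic. The group $\mathcal{G}_{k+1}$ of $(k+1)$-jets of diffeomorphisms fixing the origin acts on $\cC_k$. An element fixing the $k$-jet of a metric is determined by its linear part, so the stabilizers have dimension at most $n^2$. Up to this bounded error, the number of parameters in a $k$-jet modulo diffeomorphism is
\begin{equation*}
	\mu_k = \dim \cC_k - \dim \mathcal{G}_{k+1}.
\end{equation*}
We say that the structures \emph{depend on $m$ functions of $2n - 1$ variables} if $\mu_k$ is asymptotic to $m \, k^{2n-1} / (2n-1)!$, which is the growth of the space of $k$-jets of that many functions.

\begin{thm}\label{thm:generality}
	For every $n \geq 2$,
	\begin{equation*}
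		\mu_k = 2 \left( n^2 + n - 4 \right) \frac{k^{2n-1}}{(2n-1)!} + O(k^{2n-2}).
	\end{equation*}
\end{thm}

\begin{proof}
	Let $e_d$ and $e_d'$ be the numbers of monomials of degree $d$ in $2n$ and in $n$ variables respectively. For $d \geq 3$, each fibre of $\cR_d \to \cR_{d-1}$ is a non-empty affine space, modelled on the variations of degree $d$ annihilated by $\sigma_E, \sigma_C, \sigma_A$ and $\sigma_F$. We count its real dimension one equation at a time.

	The equation $\sigma_E = 0$ says that $\vartheta^{0,1} = \db f$ for a complex polynomial $f$, which gives $2(e_{d+1} - e_{d+1}')$ parameters. For such $\vartheta$ and any $h$ we have
	\begin{equation*}
		\db \, \sigma_C(h, \vartheta) = 0, \qquad \partial_i \partial_j \, \sigma_A(h, \vartheta)_{ij} = 0.
	\end{equation*}
	Indeed, these expressions are constant coefficient operators in $(h, f)$, and their symbols vanish because $\dot{C}_{abc} = 0$ and $\dot{A}_{11} = 0$ in Lemma \ref{lem:symbol}. By the Dolbeault lemma, $\sigma_C = 0$ can therefore be solved for the skew part of $h$, uniquely up to a $\db$-closed $(0,2)$-form. This gives $2(n e_{d+1} - e_{d+2} + e_{d+2}')$ parameters. By Lemma \ref{lem:solveA}, $\sigma_A = 0$ can then be solved for the symmetric part of $h$, with $(n^2+n)(e_d - e_{d-2}) + 2 e_{d-4}$ parameters. By Lemma \ref{lem:solveF}, $\sigma_F = 0$ imposes $e_{d-3}$ independent conditions. The fibre thus has dimension $(2n+1) e_{d+1} + m_d$, where
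	\begin{equation*}
		m_d = (n^2+n)(e_d - e_{d-2}) - 2(e_{d+2} - e_{d-4}) + (e_{d+1} - e_{d-3}) + 2(e_{d+2}' - e_{d+1}').
	\end{equation*}
	Since $e_d - e_{d-1} = d^{2n-2}/(2n-2)! + O(d^{2n-3})$, we have
	\begin{equation}\label{eq:md}
		m_d = \left( 2(n^2+n) - 12 + 4 \right) \frac{d^{2n-2}}{(2n-2)!} + O(d^{2n-3}).
	\end{equation}

	Put $S_k = e_1 + \cdots + e_{k+1}$. This is the dimension of the space of $k$-jets of exact 1-forms, and $\dim \mathcal{G}_{k+1} = 2n S_k$. By the count above,
	\begin{equation*}
		\mu_k' := \dim \cR_k - (2n+1) S_k = m_3 + \cdots + m_k + O(1).
	\end{equation*}
	The set $\cC_k$ maps onto the quotient of $\cR_k$ by the addition of exact forms to $\theta$, so $\mu_k \geq \mu_k'$. In the other direction, the fibres of $\cR_{k+1} \to \cC_k$ are preserved by the addition of exact forms, and also by the diffeomorphisms $z \mapsto z + V(z, \ol{z})$ with $V$ homogeneous of degree $k + 2$. The latter move the $(k+1)$-jet of $J$ by $\db V$. These fibres therefore have dimension at least $S_{k+1} + 2n (e_{k+2} - e_{k+2}')$, and
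	\begin{equation*}
		\mu_k' \leq \mu_k \leq \mu_{k+1}' + 2n \, e_{k+2}'.
	\end{equation*}
	As $e_{k+2}' = O(k^{n-1})$, the theorem follows on summing \eqref{eq:md}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Instability in low dimensions}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

So far we have used only the fact that $p_N$ is not identically zero. Its sign controls the second variation of the energy, as we now show by the classical Legendre--Hadamard argument with rapidly oscillating variations. No analyticity is assumed in this section.

\begin{prop}\label{prop:oscillate}
	Let $(X, \omega, J)$ be critical, and suppose $p_N$ takes a negative value at $p \in X$. Then every neighbourhood $U$ of $p$ contains the support of an $\omega$-compatible variation of $J$ on which the second variation of $\cE$ is negative.
\end{prop}

\begin{proof}
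	Choose a function $f$ with $p_N(df) < 0$ at $p$. After shrinking $U$, there is a unitary coframe on $U$ with $df = \rho (\eta_1 + \ol{\eta_1})$ and $\rho > 0$, in which $3P - 4Q < 0$ everywhere. Let $\chi \not\equiv 0$ be a real function with compact support in $U$, and put
	\begin{equation*}
		\gamma = \frac{\ii \chi}{2 \rho} \left( \ol{\eta_1} - \eta_1 \right), \qquad \text{so that} \qquad df \wedge \gamma = \ii \chi \, \eta_1 \wedge \ol{\eta_1}.
	\end{equation*}
	Let $G$ be a symmetric 2-tensor with compact support in $U$, to be chosen below. For $0 < \eps \leq 1$ and small $t$, write $s = f / \eps$ and define
	\begin{equation*}
		\begin{aligned}
			\omega_t &= \omega + t \, d \left( \eps \sin s \; \gamma \right) = \omega + \ii \, t \chi \cos s \; \eta_1 \wedge \ol{\eta_1} + t \eps \sin s \; d\gamma, \\
			J_t &= \mathbf{J} \left( \omega_t, \, g + t \eps \sin s \; G \right).
		\end{aligned}
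	\end{equation*}
	Each $(\omega_t, J_t)$ is almost-K\"ahler, and it agrees with $(\omega, J)$ outside a fixed compact subset of $U$. All energies below are computed over that subset.

	If the terms containing $t \eps \sin s$ are deleted, both arguments of $\mathbf{J}$ become $J$-invariant and its value is $J$. Hence the $(1,0)$-forms of $J_t$ are $\eta_i + H_{ij} \ol{\eta_j}$, with
	\begin{equation*}
		H = t \eps \sin s \; K(x, \, t \cos s, \, t \eps \sin s)
	\end{equation*}
	for a smooth matrix function $K$ independent of $\eps$. It follows that $H = O(\eps)$ and
	\begin{equation*}
		dH = u \left( \eta_1 + \ol{\eta_1} \right) + O(\eps), \qquad u(x,s,t) = \rho \, \frac{\partial}{\partial s} \left[ t \sin s \; K(x, t \cos s, 0) \right].
	\end{equation*}
	The matrix $u$ has mean zero in $s$, and $u = t \cos s \; h + O(t^2)$ with $h = \rho K(x,0,0)$. Every $\omega$-compatible structure is recovered from its own metric by $\mathbf{J}(\omega, \cdot)$. So, by changing $G$, we can add to $h$ any compactly supported symmetric matrix.

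	The Nijenhuis tensor and energy density of $(\omega_t, J_t)$ depend only on $\omega_t$ and the 1-jet of $J_t$. They are therefore given by smooth functions of $(x, s, t, \eps)$, periodic in $s$ and smooth up to $\eps = 0$, evaluated at $s = f(x)/\eps$. Put $\lambda = 1 + t \chi \cos s$. At $\eps = 0$ the coframe $\lambda^{1/2} \eta_1, \eta_2, \ldots, \eta_n$ is unitary, and in it the Nijenhuis tensor has components
	\begin{equation}\label{eq:Nlimit}
		\lambda^{(\delta_{i1} - \delta_{j1} - \delta_{k1})/2} \left( N_{ijk} + \delta_{j1} u_{ik} - \delta_{k1} u_{ij} \right).
	\end{equation}
	These satisfy \eqref{eq:cyclic} for all $x$ and $s$, because we may add any constant to $f/\eps$ before letting $\eps \to 0$. Using \eqref{eq:cyclicone}, we get $u_{ac} - u_{ca} = (\lambda - 1) N_{1ac}$, so that $h_{ac} - h_{ca} = \chi N_{1ac}$. We can therefore choose $G$ so that, as in \eqref{eq:kernel},
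	\begin{equation*}
		h_{ac} = \tfrac12 \chi N_{1ac}, \qquad h_{1c} = - \chi N_{11c}.
	\end{equation*}

	At $\eps = 0$ the volume form is $\lambda \, dv_g$. By \eqref{eq:Nlimit}, the energy density with respect to $dv_g$ is
	\begin{equation*}
		\lambda \sum |N_{abc}|^2 + \lambda^2 P + 2 \sum |N_{a1c} + u_{ac}|^2 + 2 \lambda \sum |N_{11c} + u_{1c}|^2.
	\end{equation*}
	On averaging over $s$, the terms linear in $\lambda - 1$ and $u$ drop out, leaving
	\begin{multline*}
		|N|^2 + \tfrac12 t^2 \left[ \chi^2 P + 2 \sum |h_{ac}|^2 + 2 \sum |h_{1c}|^2 + 4 \chi \Re \left( \ol{N_{11c}} \, h_{1c} \right) \right] + O(t^3) \\
		= |N|^2 + \tfrac14 t^2 \chi^2 \left( 3P - 4Q \right) + O(t^3).
	\end{multline*}
	Since $df \neq 0$ on $U$, the Riemann--Lebesgue lemma gives
	\begin{equation*}
		\lim_{\eps \to 0} \, \frac{d^2}{dt^2} \Big|_{t=0} \cE(\omega_t, J_t) = \frac12 \int_U \chi^2 \left( 3P - 4Q \right) dv_g < 0.
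	\end{equation*}
	Fix $\eps$ for which the second derivative is negative. The form $\omega_t - \omega$ has a primitive with compact support in $U$, so Moser's argument gives an isotopy $\Psi_t$ with compact support in $U$ and $\Psi_t^* \omega_t = \omega$. The structures $\Psi_t^* J_t$ are $\omega$-compatible and have energy $\cE(\omega_t, J_t)$. As $J$ is critical, the second derivative above is the second variation of $\cE$ on the initial velocity of this path.
\end{proof}

\begin{thm}\label{thm:unstable}
	Let $(X, \omega, J)$ be a critical almost-K\"ahler manifold of dimension $4$, $6$ or $8$. Its restriction to any open set on which $N$ does not vanish identically has infinite Morse index. In particular, if $(\omega, J)$ has finite Morse index, then it is K\"ahler.
\end{thm}

\begin{proof}
	Such an open set contains infinitely many disjoint balls on which $N \neq 0$. By Lemma \ref{lem:quartic} and Proposition \ref{prop:oscillate}, each of them supports a variation with negative second variation. Variations with disjoint supports are orthogonal for the second variation, which is therefore negative definite on their span.
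\end{proof}

For instance, the closed six-dimensional examples of Davidov--Mu\v{s}karov \cite{DavidovMuskarov} have infinite Morse index.

\subsection{An example}\label{ssect:example}

Let $n = 2m + 1$, and let $(\epsilon_{ac})$ be the standard $2m \times 2m$ symplectic matrix. Define
\begin{equation*}
	N_{1ac} = \epsilon_{ac}, \qquad N_{a1c} = - N_{ac1} = \tfrac12 \epsilon_{ac},
\end{equation*}
with all other components zero. This tensor satisfies \eqref{eq:cyclic}, so by Corollary \ref{cor:intro} it occurs at a point of a critical structure. With $x = |v_1|^2$ and $y = |v|^2 - |v_1|^2$, formula \eqref{eq:quartic} becomes
\begin{equation*}
	p_N = 3 (x + y) \left( 2m x + \tfrac12 y \right) - \tfrac{45}{2} xy = 6m \, x^2 + (6m - 21) \, xy + \tfrac32 y^2.
\end{equation*}
For $m \geq 3$ this is positive for all $v \neq 0$. Thus in dimension fourteen there are non-K\"ahler critical structures to which Proposition \ref{prop:oscillate} does not apply at any point. We do not know whether Theorem \ref{thm:unstable} holds in dimensions ten and twelve.

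\end{document}
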